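# Min-Size $k$-Clustering in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Min-size $k$-clustering asks to cover $n$ points by at most $k$ clusters while minimizing the sum of the $\alpha$-th powers of the cluster sizes, for a fixed $\alpha\ge1$. The size of a cluster may be its radius, its diameter, or the perimeter of its convex hull. When $k$ is part of the input, the known approximation schemes take far more than linear time. We give two deterministic schemes, neither of which uses more than $k$ clusters.

- In every metric space of fixed doubling dimension, a $(1+\varepsilon)$-approximation can be computed in $O(n\log n+2^{\mathrm{poly}(1/\varepsilon)}n)$ time, for all these size measures and all $k$. For $\alpha>1$, only quasi-polynomial schemes were known in such spaces.
- For the sum of radii in $\mathbb R^d$, a $(1+\varepsilon)$-approximation can be computed in $n\cdot(\varepsilon^{-1}\log n)^{O(1)}$ time. This is near-linear in $n$ and polynomial in $1/\varepsilon$.

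## 1 Introduction

A clustering problem asks to divide a point set into a few groups of nearby points. The $k$-center objective measures only the largest group, so it may split a natural cluster or unite two small ones at no cost. A classical remedy is to add up the sizes of all clusters. This gives the *min-sum-radii* and *min-sum-diameters* problems [9] and, in the plane, the *min-sum-perimeters* problem [8]. When clusters model transmitters, one sums a power $\alpha>1$ of the radii instead [6]. We call this family of problems *min-size $k$-clustering*.

For $k$-median and $k$-means, near-linear approximation schemes exist in every space of fixed doubling dimension [10]. For min-size clustering the corresponding question has remained open, even for the sum of radii in the plane. We answer it affirmatively.

**Background.** Gibson *et al.* [13] showed that the sum of radii in the plane can be minimized in polynomial time, assuming that sums of distances can be compared. Abrahamsen *et al.* [2] obtained a polynomial algorithm for the sum of perimeters. Both polynomials have high degree. In doubling spaces, min-sum-radii is NP-hard [14]. Bilò *et al.* [6] gave an approximation scheme for powers of radii in $\mathbb R^d$, with an exponent that grows with $1/\varepsilon$.

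The work closest to ours is by Banerjee, Bartal, Gottlieb and Hovav [3], who gave the first approximation schemes for doubling dimension $d$. As summarized in [4], their running times are $O(kn)$ plus

- $k^{O_\varepsilon(d)}(\log k)^{\tilde O(d^2)}$ for the sum of radii;
- $k^{O(d)}(\log k)^{\tilde O(d^2)}\,2^{(1/\varepsilon)^{O(d)}}$ for the sum of diameters;
- $2^{(\alpha d\log k/\varepsilon)^{O(\min\{\alpha,d\})}}$ for the sum of $\alpha$-th powers of radii.

The same authors later achieved $2^{O(d)}n\log n+(1/\varepsilon)^{O(kd)}$ time [4]. More recent work [12, 16] also concerns small $k$.

Our preprocessing follows in outline the method of Abrahamsen, de Berg, Buchin, Mehr and Mehrabi [1] for range-clustering queries. They obtain a lower bound on the optimum by counting the pieces in a cover of the points. The bound determines the resolution of a packing, the problem is solved on the packing, and the clusters are then expanded. For sum objectives their packing has $O(k(k/\varepsilon)^d)$ points, since one resolution must serve all clusters.

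**Contributions.** Our main result, Theorem 1, is a deterministic scheme with running time $O(n\log n+2^{\mathrm{poly}(1/\varepsilon)}n)$. To our knowledge it is the first near-linear scheme for any of these problems with unrestricted $k$, and for $\alpha>1$ the first polynomial-time scheme in doubling spaces.

We compute one global packing, as in [1], and then place a local one in every cell of a hierarchical partition, so that each cluster is described on a constant-size packing of its own scale. The obstacle is that the partition cuts some clusters, and we may not exceed $k$. We overcome it by a dichotomy: a cluster far from all other points is never cut, and any other cluster can be merged cheaply into a neighbor. The bound $k$ is then enforced by a knapsack computation on a tree, which we carry out in $o(n\log n)$ time for fixed $\varepsilon$.

Theorem 2 makes the dependence on $1/\varepsilon$ polynomial for the sum of radii in $\mathbb R^d$.

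Several ingredients are known. Our partition is a variant of randomized ball carving on nets [19], and placing objects at the level that matches their size follows [6, 11]. Cohen-Addad, Feldmann and Saulpic [10] make room for badly cut $k$-median centers by deleting a small fraction of the optimal ones. We also use list trimming [17], tree contraction [18] and, in Section 3, the separators of Gibson *et al.* [13].

## 2 Min-Size Clustering in Doubling Spaces

Let $P$ be a set of $n$ points in a metric space in which the distance $|pq|$ can be computed in constant time. We assume that the space has doubling dimension $d\ge1$, that is, every ball can be covered by $2^d$ balls of half its radius. Hence, for $x\ge1$,

$$\text{a ball of radius } xs \text{ contains at most } (4x)^d \text{ points with pairwise distances at least } s. \tag{1}$$

The following definition adapts the regular cost functions of [1] to single clusters.

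**Definition 1.** A function $\varphi$ on the non-empty subsets of $P$ is a *$\kappa$-regular size function* if $\varphi(C)$ can be computed in time polynomial in $|C|$ and the following holds.

- *Diameter sensitivity:* $\operatorname{diam}(C)/\kappa\le\varphi(C)\le\kappa\operatorname{diam}(C)$.
- *Expansion:* if $C$ and $C'$ have Hausdorff distance at most $r$, then $\varphi(C')\le\varphi(C)+\kappa r$.

A *$k$-cover* of $P$ is a family $\mathcal C$ of at most $k$ non-empty subsets whose union is $P$. Its cost is
$$\|\mathcal C\|:=\Big(\sum_{C\in\mathcal C}\varphi(C)^\alpha\Big)^{1/\alpha},$$
and $\mathrm{Opt}$ is the minimum cost of a $k$-cover. Since $\alpha$ is fixed, an approximation scheme for this cost is also one for its $\alpha$-th power. Constants may depend on $d,\alpha,\kappa$. We assume $k<n$ and $\varepsilon\le1/10$, and we prove ratios $1+O(\varepsilon)$; rescaling $\varepsilon$ gives $1+\varepsilon$.

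**Examples.** The diameter is 2-regular, and so is the radius of the smallest enclosing ball in $\mathbb R^d$, which we call the *continuous radius*. The perimeter of the convex hull in the plane is $2\pi$-regular. These functions are monotone under inclusion, so a cover yields a partition of no greater cost.

The *discrete radius* $\min_{c\in C}\max_{p\in C}|cp|$ is 2-regular too. With it, our problem is to cover $P$ by $k$ balls centered at points of $P$.

**The algorithm.** The terms in the following outline are defined in the rest of the section.

> **Algorithm 1.** MinSizeClustering$(P,k,\varepsilon)$
> 1. Compute a lower bound $\mathrm{LB}$ on $\mathrm{Opt}$, and split $P$ into groups.
> 2. Compute a packing $R\subseteq P$ at resolution $\varepsilon\,\mathrm{LB}/n$.
> 3. For each shift $\theta$, build a tree $\mathcal T_\theta$ on $R$ and compute a light block cover with at most $k$ blocks.
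> 4. Expand the lightest of these covers to a $k$-cover of $P$.

### 2.1 The Lower Bound and the Packing

A *2-spanner* is a graph on $P$, with edges weighted by distance, in which shortest paths are at most twice as long as the distances. A 2-spanner with $O(n)$ edges can be computed deterministically in $O(n\log n)$ time [15]; for $\mathbb R^d$ see [7]. This is the only result we use as a black box.

**Lemma 1.** *In $O(n\log n)$ time we can compute values $\mathrm{LB}\le\mathrm{Opt}\le\mathrm{UB}=2\kappa^2n^2\,\mathrm{LB}$ and a partition of $P$ into groups of diameter at most $2\kappa n\,\mathrm{UB}$, such that each set of an optimal $k$-cover lies in one group.*

*Proof.* Let $T$ be a minimum spanning tree of the spanner, and let $\rho$ be the length of its $k$-th longest edge. Deleting the $k$ longest edges leaves $k+1$ components. Every spanner edge between two of them has length at least $\rho$, so they have pairwise distances at least $\rho/2$. Some set of any $k$-cover meets two components, so $\mathrm{Opt}\ge\mathrm{LB}:=\rho/(2\kappa)$.

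Deleting only the $k-1$ longest edges leaves $k$ components of diameter at most $n\rho$. Thus $\mathrm{Opt}\le\mathrm{UB}:=\kappa n^2\rho$.

The groups are the components that remain after deleting all edges of $T$ longer than $2\kappa\,\mathrm{UB}$. They are more than $\kappa\,\mathrm{UB}$ apart, whereas each set of an optimal cover has diameter at most $\kappa\,\mathrm{UB}$. ∎

Put $M:=\lceil12^d\rceil$ and $b:=(9M)^2$. For every integer $j$ let $s_j:=b^j\varepsilon\,\mathrm{LB}/n$. Choose $J=O(\log(n/\varepsilon))$ such that $s_J>2\kappa n\,\mathrm{UB}$.

In each group we construct nets $N_J\subseteq N_{J-1}\subseteq\dots\subseteq N_0$. Here $N_j$ is a maximal subset of the group with pairwise distances at least $s_j$. The net $N_J$ is a single point, and $N_j:=N_J$ for $j>J$. Every point $p$ of the group has a point $\pi_j(p)\in N_j$ at distance less than $s_j$.

Each level can be computed greedily from the previous one in $O(n)$ time. To do so, store with each point of $N_j$ the $O(1)$ points of $N_j$ within distance $4s_j$. Two points within distance $2s_j$ have $\pi_j$-images within distance $4s_j$, and only $O(1)$ points of $N_{j-1}$ share an image. So every point finds, in constant time, all points of the current $N_{j-1}$ within distance $2s_j$. This suffices to construct $N_{j-1}$, the map $\pi_{j-1}$, and the new lists.

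The packing $R$ is the union of the nets $N_0$ of all groups. From now on, every subset of $R$ that we use as a cluster lies in a single group. Let $\mathrm{Opt}_R$ be the minimum cost of a $k$-cover of $R$ by such sets.

**Lemma 2.** *We have $\mathrm{Opt}_R\le(1+\kappa\varepsilon)\mathrm{Opt}$. Conversely, replacing each set $C$ of a $k$-cover of $R$ by $\pi_0^{-1}(C)$ gives a $k$-cover of $P$ and adds at most $\kappa\varepsilon\,\mathrm{Opt}$ to the cost.*

*Proof.* Applying $\pi_0$ or $\pi_0^{-1}$ moves a set by at most $s_0$ in Hausdorff distance. By the expansion property and Minkowski's inequality, the cost grows by at most $k^{1/\alpha}\kappa s_0\le\kappa\varepsilon\,\mathrm{LB}$. ∎

### 2.2 Making Room for Extra Clusters

For $C\subseteq R$, let $\operatorname{gap}(C)$ be the distance from $C$ to the other points of $R$ in its group, or $\infty$ if there are none. We call $C$ *$K$-isolated* if $\operatorname{gap}(C)>K\operatorname{diam}(C)$. Singletons are always isolated.

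We cannot in general give up even one cluster at small cost. The next lemma shows that we can give up a fraction of the number of clusters that are not isolated.

**Lemma 3.** *Let $K\ge1$ and $0<\gamma\le1/3$. There are a cover $\mathcal C$ of $R$ and an integer $m\geq 0$ such that at most $m$ sets of $\mathcal C$ are not $K$-isolated, $|\mathcal C|\le k-\lfloor\gamma m\rfloor$, and*
$$\|\mathcal C\|\le\big(1+\kappa^2(K+1)(3\gamma)^{1/\alpha}\big)\mathrm{Opt}_R .$$

*Proof.* Take an optimal $k$-cover of $R$, and let $m$ be the number of its sets that are not $K$-isolated. For each such set $C$ there is a point of its group outside $C$ within distance $K\operatorname{diam}(C)$ of $C$. Let $\tau(C)\ne C$ be a set of the cover that contains this point.

In the graph with edges $\{C,\tau(C)\}$, no subgraph has more edges than vertices, so the graph is 3-colorable. Some color class contains at least $m/3$ of the non-isolated sets. Select the $q:=\lfloor\gamma m\rfloor$ of these with the smallest size. Their values $\varphi(C)^\alpha$ sum to at most $3\gamma\,\mathrm{Opt}_R^\alpha$.

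Merge each selected set $C$ into $\tau(C)$, which is not selected. This removes $q$ sets. Every point of $C$ is within distance $(K+1)\operatorname{diam}(C)$ of $\tau(C)$. Hence the size of a receiving set grows by at most $\kappa^2(K+1)$ times the largest size merged into it. Minkowski's inequality gives the cost bound.

Finally, $q$ non-isolated sets have disappeared and at most $q$ other sets have changed. So at most $m$ sets are now non-isolated. ∎

### 2.3 Cells and Blocks

Let $L$ be the smallest integer with $b^{-L/2}\le\varepsilon^\alpha/(3\cdot16^d)$. A *shift* is a vector $\theta\in\{0,\dots,b-1\}^L$, with coordinates indexed modulo $L$. There are $b^L=O(\varepsilon^{-2\alpha})$ shifts.

Fix a shift and an order on $R$. In each group we define partitions into *cells*, from the bottom up. At levels $j\le0$ the cells are the singletons, and each is its own *center*. For $j\ge1$, a level-$(j-1)$ cell with center $y$ is handed to the first point $z\in N_j$ with
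$$|yz|<s_j+\theta_js_{j-1}.$$
Such a point exists because $N_j$ is a net. The cells handed to $z$, if there are any, together form the level-$j$ cell with center $z$.

The threshold is less than $2s_j$. Summing over the levels, a level-$j$ cell lies within distance $3s_j$ of its center, and so has diameter at most $6s_j$.

For a set $C$ with $|C|\ge2$, let $j(C)$ be the smallest $j$ with $s_j>\operatorname{diam}(C)$. Then $j(C)\ge1$ and $s_{j(C)}\le b\operatorname{diam}(C)$. We say that $C$ is *cut* if it is not contained in one cell of level $j(C)+L$.

**Lemma 4.** *A $3b$-isolated set is not cut for any shift. Any other set is cut with probability at most $b^{-L/2}$ for a uniformly random shift.*

*Proof.* Let $C$ be $3b$-isolated and let $j=j(C)$, so that $\operatorname{gap}(C)>3s_j$. The level-$(j-1)$ cells that meet $C$ have their centers within distance $3s_{j-1}$ of $C$, and hence in $C$. They are handed to points of $N_j$ within distance $2s_j$, which again lie in $C$. But $C$ contains at most one point of $N_j$. So $C$ lies in one cell of level $j$, and therefore in one cell of every higher level.

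Now let $C$ be arbitrary. Fix $p\in C$ and a level $j$ with $j(C)<j\le j(C)+L$. The level-$(j-1)$ cells that meet $C$ have their centers within distance $4s_{j-1}$ of $p$. They are all handed to the same point unless some $z\in N_j$ satisfies
$$\big|\,|pz|-(s_j+\theta_js_{j-1})\,\big|\le4s_{j-1}. \tag{2}$$
Such a $z$ is within distance $3s_j$ of $p$, so by (1) there are at most $M$ possibilities for it. Each satisfies (2) for at most nine values of $\theta_j$. Thus (2) occurs with probability at most $9M/b=b^{-1/2}$.

This event depends only on $\theta_j$, so the events for the $L$ levels are independent. If $C$ is cut, then all of them occur. ∎

The distinct cells of a group form a tree under inclusion. We obtain $\mathcal T_\theta$ by hanging the trees of all groups from a path of dummy nodes. The *level* of a node $v$ is the smallest $j\ge0$ at which $v$ is a cell. Every cell that is not a leaf has at least two and, by (1), at most $(8b)^d$ children. So $\mathcal T_\theta$ has $O(n)$ nodes and bounded degree.

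**Lemma 5.** *After $O(n\log(n/\varepsilon))$ preprocessing time, $\mathcal T_\theta$ can be built in $O(n)$ time for each shift $\theta$.*

*Proof.* For $j\ge1$ and $y\in N_{j-1}$, call $(y,j)$ *busy* if another point of $N_{j-1}$ is within distance $2s_j$ of $y$. If $(y,j)$ is not busy, then $y\in N_j$ and the cell with center $y$ does not change at level $j$.

Two points at distance at most $2s_j$ are not both in $N_{j+1}$. So we can charge a busy pair $(y,j)$ to a point of $N_{j-1}\setminus N_{j+1}$ within distance $2s_j$ of $y$. Each point is charged at no more than two levels, and $O(1)$ times per level. Hence there are $O(n)$ busy pairs.

While constructing the nets we list the busy pairs by level, each with the $O(1)$ points of $N_j$ within distance $2s_j$. One scan of this list builds $\mathcal T_\theta$. ∎

We now place a local packing in every node. Let $H$ be the smallest integer with $b^{H-L-1}\ge1/\varepsilon$. The *atoms* of a node $v$ of level $j$ are the level-$(j-H)$ cells inside $v$. By (1), their number is at most
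$$A:=(16b^H)^d=O(\varepsilon^{-(2\alpha+1)d}).$$
We fix one point in each atom.

A *block* of $v$ is a non-empty union $B$ of atoms of $v$. Let $\operatorname{rep}(B)$ be the set of fixed points of these atoms. The *weight* of $B$ is 0 if $v$ is a leaf, and otherwise it is
$$w(B):=\big(\varphi(\operatorname{rep}(B))+6\kappa s_{j-H}\big)^\alpha .$$
By the expansion property, $\varphi(B)^\alpha\le w(B)$. A *block cover* is a family of blocks, of arbitrary nodes, whose union is $R$.

**Lemma 6.** *For some shift there is a block cover with at most $k$ blocks and total weight at most $(1+O(\varepsilon))\mathrm{Opt}_R^\alpha$.*

*Proof.* Apply Lemma 3 with $K=3b$ and $\gamma=\varepsilon^\alpha$. We get $\mathcal C$ and $m$ with $\|\mathcal C\|\le(1+O(\varepsilon))\mathrm{Opt}_R$. Choose a random shift, and replace each $C\in\mathcal C$ by blocks as follows. A singleton is already a block of weight 0.

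*Case I: $|C|\ge2$ and $C$ is not cut.* Let $v$ be the lowest node containing $C$, and let $j\le j(C)+L$ be its level. Let $B$ be the union of the atoms of $v$ that meet $C$. The Hausdorff distance between $C$ and $\operatorname{rep}(B)$ is at most
$$6s_{j-H}\le6b^{L+1-H}\operatorname{diam}(C)\le6\varepsilon\kappa\,\varphi(C).$$
Hence $w(B)\le(1+12\kappa^2\varepsilon)^\alpha\varphi(C)^\alpha$.

*Case II: $C$ is cut.* Replace $C$ by the level-$j(C)$ cells that meet it. Their centers are within distance $4s_{j(C)}$ of any point of $C$, so there are at most $16^d$ of them. Each is a node of level at most $j(C)$ and a block of itself. Its weight is at most $(12\kappa s_{j(C)})^\alpha=O(\varphi(C)^\alpha)$.

By Lemma 4, only the at most $m$ non-isolated sets can be cut, each with probability at most $\gamma/(3\cdot16^d)$. By Markov's inequality, there is a shift for which Case II produces at most $\gamma m$ blocks and the cut sets satisfy $\sum\varphi(C)^\alpha\le\gamma\|\mathcal C\|^\alpha$.

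The number of these blocks is an integer, so it is at most $\lfloor\gamma m\rfloor$. In total we use at most $k$ blocks, and their weight is at most $(1+O(\varepsilon)+O(\gamma))\|\mathcal C\|^\alpha$. ∎

### 2.4 Computing a Light Block Cover

We first solve an abstract problem. We are given a tree with $N$ nodes and maximum degree $\Delta=O(1)$, in which each edge has at most $\sigma$ possible *states*. For each node and each choice of states on its edges, we are given a possibly empty list of at most $\sigma$ *options*. An option has an integer *count* between 0 and $\sigma$, and a *weight* of at least $W_0>0$.

A *solution* assigns a state to every edge and picks an option from the resulting list at every node. Its count and weight are the sums over these options.

**Lemma 7.** *There is a constant $\eta>0$, depending only on $\Delta$, with the following property. Given $k$ and $\lambda\ge1$, suppose that some solution has count at most $k$ and weight $W\le2^\lambda W_0$. Then we can find a solution with count at most $k$ and weight $(1+O(\varepsilon))W$ in $N\lambda^{1-\eta}(\sigma/\varepsilon)^{O(1)}$ time.*

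*Proof.* We contract the tree in rounds $i=1,2,\dots$. In each round we contract a maximal matching among the edges that have an endpoint of degree at most 2. This keeps all degrees at most $\Delta$.

At least half of the nodes of a tree have degree at most 2, and each matched edge excludes at most $\Delta+1$ edges, itself included. So each round reduces the number of nodes by a factor of at least $1/\beta$, where $\beta:=1-1/(4\Delta+4)$. After round $i$, a node represents at most $2^i$ original nodes.

For each current node and each choice of states on its edges, we maintain a list of pairs (count, weight). Every pair is realized by a partial solution, which we record by pointers. Round $i$ uses the accuracy $\delta_i:=\varepsilon/i^2$ and has two steps.

*Trimming.* Discard entries heavier than $2^{\lambda+1}W_0$. Scan the others by increasing count, breaking ties by increasing weight. Keep the first entry, and keep a later one only if it is lighter than the last kept entry by a factor of more than $1+\delta_i$. For every entry dropped in the scan, some kept entry has no larger count and at most $1+\delta_i$ times its weight. The trimmed list has $O(\min\{\sigma2^i,\lambda/\delta_i\})$ entries, and counts decrease as weights increase.

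*Merging.* For each contracted edge and each choice of states on the edges of its endpoints, we combine two trimmed lists. An entry of weight $w$ from either list is added to

- each entry of the other list with weight in $[\delta_iw,w]$, of which there are $O(\delta_i^{-2})$; and
- the heaviest entry of the other list that is lighter than $\delta_iw$, if there is one.

The latter has the smallest count among the entries lighter than $\delta_iw$. So for every pair of entries we produce a sum with no larger count and at most $1+\delta_i$ times their total weight. The lists of the new node are the unions of these sums over the states of the contracted edge.

Now follow the assumed solution. By induction, after round $i$ each of its parts is represented by an entry with no larger count, whose weight is larger by a factor of at most $\prod_{l\le i}(1+\delta_l)^2$. This product is $1+O(\varepsilon)$ and less than 2, so these entries are never discarded as too heavy. At the end we return the lightest entry with count at most $k$.

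Including sorting, round $i$ takes $(\sigma i/\varepsilon)^{O(1)}\min\{2^i,\lambda\}$ time per node. Choose $\eta\in(0,1)$ with $2^\eta\beta<1$. Since $\min\{2^i,\lambda\}\le2^{\eta i}\lambda^{1-\eta}$, the total time is at most
$$N\lambda^{1-\eta}(\sigma/\varepsilon)^{O(1)}\sum_{i\ge1}(2^\eta\beta)^i\,i^{O(1)},$$
and the series converges. ∎

Next we express block covers in this form. A state of the edge above a cell $v$ is a union $S_v$ of atoms of $v$, possibly empty. It stands for a part of $v$ that is covered by blocks of proper ancestors of $v$. For the root of a group we require $S_v=\emptyset$. Edges between dummy nodes have one state, and a dummy node has a single option, of count and weight zero.

At a cell $v$, an option is a family of blocks of $v$. Its count is the number of blocks, and its weight is their total weight. Let $U$ be the union of these blocks and $S_v$. If $v$ is a leaf we require $U=v$, and otherwise we require $S_u\subseteq U$ for every child $u$.

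By induction from the root, every solution is a block cover. Conversely, take a block cover. Blocks of proper ancestors of $v$ are unions of cells whose level is at least that of the atoms of $v$. So the part of $v$ that they cover is a union of atoms of $v$. Taking this part as $S_v$ gives a solution.

At most $A$ blocks are needed at any node, and for each count we keep only the lightest admissible family. Dynamic programming over the sets of atoms finds these families in $2^{O(A)}$ time per node. Thus $\sigma=2^A$ suffices.

**Theorem 1.** *Fix $d$, $\kappa$ and $\alpha\ge1$. Let $P$ be a set of $n$ points in a metric space of doubling dimension $d$, and let $\varphi$ be a $\kappa$-regular size function. For any $k$ and $\varepsilon>0$, a $k$-cover of cost at most $(1+\varepsilon)\mathrm{Opt}$ can be computed deterministically in time*
$$O\Big(n\log n+2^{O(\varepsilon^{-(2\alpha+1)d})}\,n\Big).$$

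*Proof.* Let $N=O(n)$ be the number of nodes of $\mathcal T_\theta$. Raise every option weight to at least $W_0:=\varepsilon\,\mathrm{LB}^\alpha/N$, which adds at most $\varepsilon\,\mathrm{Opt}^\alpha$ to any solution. The cover of Lemma 6 has weight $O(\mathrm{UB}^\alpha)$, so we can take $\lambda=O(\log(n/\varepsilon))$.

We run the algorithm of Lemma 7 for every shift and keep the lightest result. By Lemmas 2 and 6, its expansion has cost $(1+O(\varepsilon))\mathrm{Opt}$. Each set of the output is represented by its atoms, and one traversal of the tree assigns every point to a set that contains it.

The running time is $O(n\log(n/\varepsilon))+2^{O(A)}n(\log n)^{1-\eta}$. The inequality $xy^{1-\eta}\le x^{1/\eta}+y$, with $x=2^{O(A)}$ and $y=\log n$, turns this into the stated bound. ∎

For the two radius functions, the best center for $\operatorname{rep}(B)$ gives a ball of radius at most $w(B)^{1/\alpha}+s_0$ that contains $\pi_0^{-1}(B)$. So we obtain explicit balls as well.

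**Corollary 1.** *For fixed $\varepsilon>0$ and $\alpha\ge1$, and for arbitrary $k$, the following can be $(1+\varepsilon)$-approximated in $O(n\log n)$ time:*

1. *the sum of $\alpha$-th powers of diameters or discrete radii, in any space of fixed doubling dimension;*
2. *the sum of $\alpha$-th powers of continuous radii in $\mathbb R^d$, for fixed $d$;*
3. *the sum of $\alpha$-th powers of perimeters in the plane.*

*Remark.* This is optimal in the algebraic computation tree model, already on a line. If input points may coincide and $k=n-1$, then the optimum is zero exactly when two points are equal. Deciding this takes $\Omega(n\log n)$ time [5].

## 3 A Fully Polynomial Scheme for the Sum of Radii in $\mathbb R^d$

In this section $P\subset\mathbb R^d$ and $\alpha=1$, and $\varphi$ is the discrete or the continuous radius. We keep the groups, the nets and the packing $R$, with $b$ chosen for the doubling dimension of $\mathbb R^d$. By Lemma 2 it suffices to cover $R$ by balls and then add $s_0$ to each radius.

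The exponential factor in Theorem 1 comes from states that are arbitrary sets of atoms. We replace such a state by a box and a constant number of balls. The cuts between boxes must still leave isolated clusters intact, so we first make these clusters explicit.

### 3.1 Islands

Suppose that $y\in N_j$ has no other point of $N_j$ within distance $s_j/\varepsilon$. Then we call the set of points of $R$ in its group at distance less than $s_j$ from $y$ an *island*. Singletons are islands as well. Note that the points of $R$ in one group form an island.

**Lemma 8.** *Every island $I$ satisfies $\operatorname{diam}(I)\le3\varepsilon\operatorname{gap}(I)$. Any two islands are disjoint or nested. Every $(b/\varepsilon)$-isolated set is an island.*

*Proof.* The island of $y$ at level $j$ has diameter less than $2s_j$. Any other point of the group is within distance $s_j$ of another point of $N_j$. So the gap exceeds $(1/\varepsilon-2)s_j$, which proves the first claim.

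If two islands intersect and neither contains the other, then the gap of each is at most the diameter of the other. This contradicts the first claim.

Let $C$ be $(b/\varepsilon)$-isolated with $|C|\ge2$, and let $j=j(C)$. Then $\operatorname{gap}(C)>s_j/\varepsilon$ and $\operatorname{diam}(C)<s_j$. So $C$ contains exactly one point $y$ of $N_j$, and $C$ is the island of $y$. ∎

The *items* of a non-singleton island $I$ are the maximal islands properly contained in it. They partition $I$. We choose an *anchor* point in each island, and let $Q_I$ be the set of anchors of the items of $I$. Then $\sum_I|Q_I|=O(n)$, and chains of nested islands have length $O(J)$.

For each island we also compute its *extent*, the largest distance from its anchor to one of its points. All of this takes $nJ\varepsilon^{-O(1)}$ time if we extend the neighbor lists of the nets to distance $s_j/\varepsilon$.

### 3.2 The Dynamic Program

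*Boxes.* Boxes are half-open and axis-parallel, and $\operatorname{size}(Z)$ is the length of a longest side of $Z$. Let $\delta$ be a small parameter, fixed below. Let $g(Z)$ be the largest power of two that is at most $\delta\operatorname{size}(Z)$. We only use boxes $Z$ with corners on the grid of spacing $g(Z)$.

A *cut* of $Z$ is a hyperplane of this grid that is perpendicular to a fixed longest side and meets the middle third of that side. The two halves again have their corners on their own grids.

The *root box* of a non-singleton island $I$ is a cube that contains $Q_I$ and has size at most $4\operatorname{diam}(Q_I)$. To obtain it, let $u$ be the smallest power of two exceeding the size of the bounding box of $Q_I$. Then take a suitable cube of size $2u$ with corners on the grid of spacing $u$.

A box of size less than $s_0/(2\sqrt d)$ is *terminal*. It contains at most one point of $R$. Every $d$ successive cuts reduce the size to at most two thirds. Hence a terminal box is reached from a root box after at most $D=O(\log(n/\varepsilon))$ cuts. We set $\delta:=\varepsilon^2/(240D)$.

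*Candidates.* Consider the radii $(1+\varepsilon)^is_0/2$, for $i\ge0$, up to a sufficiently large constant times $\mathrm{UB}$. For each such radius $r$, take a grid whose cells have diameter $\varepsilon r$. The *candidates* of radius $r$ are centered at the midpoints of the grid cells in the continuous case. In the discrete case they are centered at one point of $R$ from each non-empty grid cell.

Every ball $B$ with a permitted center and a radius $r$ between $s_0/2$ and $O(\mathrm{UB})$ has a candidate $\tilde B$ of radius $(1+O(\varepsilon))r$ that contains the ball concentric with $B$ of radius $(1+6\varepsilon)r$. We say that a candidate *serves* an island if it contains the ball around the anchor whose radius is the extent.

*Subproblems.* A candidate is *relevant* to $Z$ if it meets $Z$ and has radius at least $\delta\operatorname{size}(Z)$. Let $c_0$ be a sufficiently large constant. A subproblem $(I,Z,\Lambda)$ consists of an island $I$, a box $Z$ containing a point of $Q_I$, and a set $\Lambda$ of at most $c_0$ relevant candidates. It asks to cover the items of $I$ whose anchors lie in $Z$, given that the balls in $\Lambda$ are free.

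To solve it, we *open* at most $c_0$ further relevant candidates and pay for them. The opened balls and those in $\Lambda$ are *available*. Then we continue as follows.

- If $Z$ is not terminal, we choose a cut. We pass at most $c_0$ available balls to each half that contains an anchor, and recurse there.
- If $Z$ is terminal, let $I'$ be its unique item. If an available ball serves $I'$, we are done. Otherwise we *enter* $I'$.

Entering a singleton means opening a ball of radius zero. Entering any other island $I'$ means solving the subproblem with its root box and $\Lambda=\emptyset$. Initially we enter the island of each group. Every execution of this recursion produces a cover of $R$.

### 3.3 The Analysis

We need a standard normal form for families of balls; compare [13].

**Lemma 9.** *Any finite family of balls can be replaced by a family that covers its union, uses only its centers, has no more balls and no larger sum of radii, and satisfies the following for every box $Z$ of size $s$.*

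1. *The balls of radius less than $s$ that meet $Z$ have total radius at most $(\sqrt d+3)s$.*
2. *Only $O(1)$ balls of radius at least $s/6$ meet $Z$.*

*Proof.* If a ball contains the center of another, enlarge the first by the radius of the second and delete the second. If (1) fails for some box, replace the balls in question by one ball of radius $(\sqrt d+3)s$, concentric with any of them. Both operations preserve coverage, reduce the number of balls, and do not increase the sum of radii. Apply them until neither is possible.

It remains to prove (2). Put the origin in $Z$ and let $h:=\sqrt d\,s$. The balls in (2) have centers $c_i$ and radii $r_i\ge\|c_i\|-h$. The centers are more than $s/6$ apart, so only $O(1)$ of them have norm at most $2h$.

For the others put $u_i:=c_i/\|c_i\|$. If $i\neq j$ and $\|c_i\|\ge\|c_j\|>2h$, then
$$\|c_i\|-h\le r_i<\|c_i-c_j\|\le\|c_i\|-\|c_j\|+\|c_j\|\cdot\|u_i-u_j\|.$$
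Hence $\|u_i-u_j\|>1/2$, and there are only $O(1)$ such unit vectors. ∎

**Lemma 10.** *Some execution of the recursion opens at most $k$ balls, of total radius at most $(1+O(\varepsilon))\mathrm{Opt}_R$.*

*Proof.* Apply Lemma 3 with $K=b/\varepsilon$ and $\gamma=\varepsilon^2$. This gives $\mathcal C$ and $m$ with $\|\mathcal C\|\le(1+O(\varepsilon))\mathrm{Opt}_R$. The *home* of a set $C\in\mathcal C$ is the smallest island containing it.

*From sets to balls.* Let $I$ be a non-singleton island. If $I\in\mathcal C$, ignore all other sets with home $I$. If $I\notin\mathcal C$, then by Lemma 8 no set with home $I$ is $K$-isolated.

A set $C$ with home $I$ meets at least two items of $I$. So each item that it meets has gap at most $\operatorname{diam}(C)$, and hence diameter at most $3\varepsilon\operatorname{diam}(C)$. Replace $C$ by the smallest permitted ball around the anchors of these items. Its radius is at most $(1+O(\varepsilon))\varphi(C)$.

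Apply Lemma 9 to the balls obtained for $I$, and call the result $\mathcal B_I$. Every $B\in\mathcal B_I$ contains at least two points of $Q_I$, so its radius $r$ is at least $s_0/2$. For the same reason, every item whose anchor lies in $B$ has diameter at most $6\varepsilon r$, and is therefore served by $\tilde B$.

Below we construct an execution that enters an item of $I$ only if its anchor lies in no ball of $\mathcal B_I$. By induction from the top, an entered island is then met only by sets of $\mathcal C$ that it contains. In particular, every entered singleton belongs to $\mathcal C$. "Opening $B$" will mean opening $\tilde B$.

If $I\in\mathcal C$, then $\mathcal B_I$ is a single ball containing $Q_I$. Its radius is at least one eighth of the size of the root box. We open it there and pass it down to all boxes.

*Choosing the cuts.* Suppose that $I\notin\mathcal C$. Each box receives a set of *waiting* balls that meet it, starting with $\mathcal B_I$ at the root box. At a box $Z$ of size $s$, first open all waiting balls of radius at least $s$. If $Z$ is terminal, this opens all of them.

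Otherwise, call a waiting ball *medium* if its radius is in $[\delta s,s)$, and *small* if its radius is less than $\delta s$. The box has at least $1/(4\delta)$ cuts, spaced more than $\delta s/2$ apart. A medium ball of radius $r$ meets at most $5r/(\delta s)$ of them, and a small ball meets at most five.

By Lemma 9(1), a cut meets at most $20(\sqrt d+3)$ medium balls on average. So at least half of the cuts meet at most $c_1:=40(\sqrt d+3)$ medium balls. Choose one of these cuts uniformly at random, and open the medium balls that it meets.

Pass each ball that is still waiting, and each ball opened at $Z$ or above, to every half that it meets. A waiting ball that meets both halves is small, and it is *duplicated*. This happens to a given small ball with probability at most $40\delta$.

If an anchor lies in a ball of $\mathcal B_I$, then that ball follows the anchor down to its terminal box and is opened on the way. So the item is served, as required.

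*The execution is legal.* A ball opened at $Z$ or above has radius at least $\delta\operatorname{size}(Z)$, so its candidate is relevant to $Z$ whenever the ball meets $Z$. By Lemma 9(2), at most $O(1)+c_1$ balls are opened at $Z$.

Now consider the opened balls that are passed to a box $Z$ of size $s$. Only $O(1)$ of them have radius at least $s/6$. Any other one was opened because it met the cut $h$ of an ancestor box. So $h$ is at distance less than $s/3$ from $Z$.

We claim that $h$ contains a facet of $Z$. If not, then a later parallel cut, made in the middle third of a side of length at least $s$ that ended at $h$, separates $Z$ from $h$. This would put $h$ at distance at least $s/3$ from $Z$. Thus at most $2d$ cuts are involved, and each accounts for at most $c_1$ balls. A constant $c_0$ therefore suffices.

*Count and cost.* The expected number of duplications of a ball, including those of its copies, is at most $(1+40\delta)^D-1\le\gamma/3$. Over all islands, at most $m$ balls can be duplicated at all.

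By Markov's inequality, some outcome has at most $\gamma m$ duplications, and hence at most $\lfloor\gamma m\rfloor$, while the duplicates add at most a fraction $\gamma$ to the total radius. This execution opens at most $|\mathcal C|+\lfloor\gamma m\rfloor\le k$ balls, of total radius $(1+O(\varepsilon))\|\mathcal C\|$. ∎

**Theorem 2.** *Fix $d$. Given $n$ points in $\mathbb R^d$, an integer $k$ and $\varepsilon>0$, we can compute at most $k$ balls that cover the points and whose sum of radii is within a factor $1+\varepsilon$ of the minimum, deterministically in $n\cdot(\varepsilon^{-1}\log n)^{O(1)}$ time. This holds both for arbitrary centers and for centers restricted to the input points.*

*Proof.* Write $t:=\varepsilon^{-1}\log(n/\varepsilon)$. Each anchor lies in $t^{O(1)}$ boxes whose size is in the range we use. Each box has $t^{O(1)}$ relevant candidates, which can be listed by binary search among the grid cells. So there are $n\,t^{O(1)}$ subproblems, each with $t^{O(1)}$ choices.

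We combine the groups along a balanced binary tree. The whole recursion then has depth $D'=O(DJ+\log n)$.

For each subproblem we store a list of pairs (number of balls, sum of radii). We compute it by trying all choices and all pairs of entries from the resulting subproblems. We then trim it as in Lemma 7, with accuracy $\varepsilon/D'$, and discard sums above a large constant times $\mathrm{UB}$. A non-zero sum is at least $s_0/2$, so each list has $t^{O(1)}$ entries.

Trimming never increases the number of balls needed, and it loses a factor $(1+\varepsilon/D')^{D'}=1+O(\varepsilon)$ in total. Lemmas 2 and 10 now give the approximation ratio. The running time is $n\,t^{O(1)}$. ∎

## 4 Discussion

Min-size $k$-clustering in fixed doubling dimension can be approximated to any fixed accuracy in $O(n\log n)$ time, whatever the value of $k$. For the sum of radii in $\mathbb R^d$, near-linear time is compatible with a polynomial dependence on $1/\varepsilon$. Both results rest on Lemma 3, which pays for the clusters that a decomposition cuts. The constants in both algorithms are large, and the exponent in Theorem 2 depends on $d$.

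Some questions remain.

- Does Theorem 2 extend to doubling spaces? Our proof of Lemma 9(2) and our description of subproblems by boxes both use the geometry of $\mathbb R^d$.
- Can the second term in Theorem 1 be made near-linear in $k$ and independent of $n$?
- Can outliers be allowed within the same time? Lemma 3 does not apply directly, because the point next to a non-isolated cluster may be an outlier.

## References

1. M. Abrahamsen, M. de Berg, K. Buchin, M. Mehr, A. D. Mehrabi. Range-clustering queries. *SoCG*, 2017. arXiv:1705.06242.
2. M. Abrahamsen, A. Adamaszek, K. Bringmann, V. Cohen-Addad, M. Mehr, E. Rotenberg, A. Roytman, M. Thorup. Fast fencing. *STOC*, 2018.
3. S. Banerjee, Y. Bartal, L.-A. Gottlieb, A. Hovav. Novel properties of hierarchical probabilistic partitions and their algorithmic applications. *FOCS*, 2024.
4. S. Banerjee, Y. Bartal, L.-A. Gottlieb, A. Hovav. Improved fixed-parameter bounds for min-sum-radii and diameters $k$-clustering and their fair variants. arXiv:2501.17708, 2025.
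5. M. Ben-Or. Lower bounds for algebraic computation trees. *STOC*, 1983.
6. V. Bilò, I. Caragiannis, C. Kaklamanis, P. Kanellopoulos. Geometric clustering to minimize the sum of cluster sizes. *ESA*, 2005.
7. P. B. Callahan, S. R. Kosaraju. Faster algorithms for some geometric graph problems in higher dimensions. *SODA*, 1993.
8. V. Capoyleas, G. Rote, G. Woeginger. Geometric clusterings. *J. Algorithms* 12, 1991.
9. M. Charikar, R. Panigrahy. Clustering to minimize the sum of cluster diameters. *J. Comput. Syst. Sci.* 68, 2004.
10. V. Cohen-Addad, A. E. Feldmann, D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. *J. ACM* 68, 2021.
11. T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. *SIAM J. Comput.* 34, 2005.
12. G. D. da Fonseca, Y. Gerard. Faster sum-of-radii clustering with few balls. arXiv:2612.01186, 2026.
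13. M. Gibson, G. Kanade, E. Krohn, I. A. Pirwani, K. Varadarajan. On clustering to minimize the sum of radii. *SIAM J. Comput.* 41, 2012.
14. M. Gibson, G. Kanade, E. Krohn, I. A. Pirwani, K. Varadarajan. On metric clustering to minimize the sum of radii. *Algorithmica* 57, 2010.
15. L.-A. Gottlieb, L. Roditty. An optimal dynamic spanner for doubling metric spaces. *ESA*, 2008.
16. F. Grandoni, A. Gupta, J. Yadav. FPT approximation schemes for min-sum radii and min-sum diameters clustering. arXiv:2605.10895, 2026.
17. O. H. Ibarra, C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *J. ACM* 22, 1975.
18. G. L. Miller, J. H. Reif. Parallel tree contraction and its application. *FOCS*, 1985.
19. K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. *STOC*, 2004.
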